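\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\norm}[1]{\left\Vert #1\right\Vert}
\newcommand{\normb}[1]{\left\Vert #1\right\Vert_{L^2}}
\newcommand{\normif}[1]{\left\Vert #1\right\Vert_{L^\infty}}
\newcommand{\R}{\mathbb{R}}
\allowdisplaybreaks

\title{Global well-posedness for the planar Keller-Segel-Euler system of consumption type beyond small oxygen data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study oxygen-consuming bacteria in an ideal incompressible fluid filling $\R^2$. Smooth solutions were known to be global when the initial oxygen concentration $c_0$ is sufficiently small. For the prototypical system we show that $\normif{c_0}\le\pi\sqrt{8\nu_\rho\nu_c}$ is enough, where $\nu_\rho,\nu_c$ are the diffusion coefficients. For a general sensitivity the threshold is given by a differential inequality, and it is infinite for a class of decaying sensitivities. We also prove that a solution of any size stays smooth as long as its kinetic energy is bounded. As a consequence, we obtain global solutions with arbitrarily large $c_0$ when gravity is weak, or when the population is either small or large. The main ingredient is a nonlinear functional of the cell mass above each density level. It bounds the density in $L^1_tL^2_x$ independently of the flow.
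\end{abstract}

\section{Introduction}
Aerobic bacteria swim up the gradient of the oxygen which they consume, and their weight sets the surrounding liquid in motion. Tuval et al.\ \cite{Tuval} modeled this by coupling a Keller-Segel system with the Navier-Stokes equations. Without viscosity, the model reads
\begin{equation}\label{KSE}\tag{KS-E}
\left\{
\begin{aligned}
&\partial_t\rho+u\cdot\nabla\rho=\nu_\rho\Delta\rho-\nabla\cdot(\chi(c)\rho\nabla c),\\
&\partial_tc+u\cdot\nabla c=\nu_c\Delta c-k(c)\rho,\\
&\partial_tu+u\cdot\nabla u+\nabla p=\rho\nabla\phi,\qquad\nabla\cdot u=0,\\
&(\rho,c,u)(t=0)=(\rho_0,c_0,u_0).
\end{aligned}
\right.
\end{equation}
The unknowns are the cell density $\rho$, the oxygen concentration $c$, the velocity $u$ and the pressure $p$. The potential $\phi$ and the constants $\nu_\rho,\nu_c>0$ are given. We work in $\R^2$ and assume only that
\begin{equation}\label{coef}
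\chi,k\in C^\infty([0,\infty)),\qquad k\ge0,\qquad k(0)=0.
\end{equation}
The \emph{prototypical case} is $\chi\equiv1$, $k(c)=c$. For an integer $m>3$, the data satisfy
\begin{equation}\label{data}
\left\{
\begin{aligned}
&(\rho_0,c_0,u_0)\in H^m\times H^{m+1}\times H^{m+1},\qquad\rho_0,c_0\ge0,\qquad\nabla\cdot u_0=0,\\
&\nabla\phi\in W^{m+1,\infty}.
\end{aligned}
\right.
\end{equation}
In particular, the total cell mass may be infinite.

\subsection{Previous works}
\textbf{Viscous fluid.}
In two dimensions, large solutions are global under structural conditions on $\chi$ and $k$; see Winkler \cite{W12} and, for the whole plane, Zhang and Zheng \cite{ZZ}. Chae, Kang and Lee \cite{CKL} treated more general coefficients when $\normif{c_0}$ is small. Recently Ahn, Kang and Lee \cite{AKL} removed both kinds of restriction by a blow-up argument. Viscosity is essential there. It bounds $u$ in $L^4_{t,x}$ by means of the cell mass, and it makes the fluid disappear in the blow-up limit.

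\medskip
\noindent\textbf{Ideal fluid.}
The closest result is due to Na \cite{Na}. In the prototypical case, with data \eqref{data}, the solution of \eqref{KSE} is global if $\normif{c_0}\le\delta_0$. The proof is written for $\nu_\rho=\nu_c=1$ and takes $\delta_0\le1/100$. Hou \cite{Hou} considered a Robin boundary condition for the oxygen, again under a smallness assumption. Cobb \cite{Cobb} obtained large global solutions in critical spaces after adding the reaction $\rho-\rho^3$. As explained in \cite{Cobb}, the energy balance of the fluid calls for $\rho\in L^1_tL^2_x$, and the damping serves to provide this bound.

\subsection{Main results and Discussion}
We begin with the local theory, which is proved in Section \ref{sec:lwp}. In the prototypical case, existence and uniqueness are due to \cite{Na}.

\begin{theorem}[Local well-posedness]\label{thm:lwp}
Assume \eqref{coef} and \eqref{data}. Then \eqref{KSE} has a unique maximal solution with
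\begin{equation}\label{class}
(\rho,c,u)\in C([0,T_{max});H^m\times H^{m+1}\times H^{m+1}),\qquad(\nabla\rho,\nabla c)\in L^2_{loc}([0,T_{max});H^m\times H^{m+1}).
\end{equation}
It satisfies $\rho\ge0$ and $0\le c\le\normif{c_0}$. If $T_{max}<\infty$, then $\rho\notin L^\infty(0,T_{max};L^2)\cap L^2(0,T_{max};H^1)$.
\end{theorem}

Let $c_*$ be the supremum of all $\ell>0$ for which some positive $g\in C^2([0,\ell])$ satisfies
\begin{equation}\label{ode}
\big((\nu_\rho-\nu_c)g'-\chi g\big)^2<-8\nu_\rho\nu_c\,gg''\qquad\text{on }[0,\ell].
\end{equation}
Taking $g(c)=1-Ac^2$ with $A$ large and $\ell$ small shows that $c_*\in(0,\infty]$. The next three theorems are proved in Section \ref{sec:gwp}, and all of them assume \eqref{coef} and \eqref{data}.

\begin{theorem}[Global well-posedness]\label{thm:gwp}
If $\normif{c_0}\le c_*$, then $T_{max}=\infty$ and $\normb{u(t)}\le C(1+t)$. For $\chi\equiv1$,
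\[
c_*=\pi\sqrt{8\nu_\rho\nu_c}.
\]
\end{theorem}

When $\nu_\rho=\nu_c=1$, this replaces the bound $\delta_0\le1/100$ of \cite{Na} by $2\sqrt2\pi\approx8.886$. For these diffusion coefficients, \eqref{ode} becomes $g''+\chi^2g/8<0$. Hence $c_*=\infty$, and \emph{all} solutions are global, if
\[
|\chi(c)|\le\frac{\chi_0}{1+c}\ \text{ with }\chi_0<\sqrt2,\qquad\text{or}\qquad|\chi(c)|\le\frac{\chi_0}{(1+c)^2}\ \text{ with }\chi_0<2\sqrt2\pi.
\]
In the first case take $g=\sqrt{1+c}$. In the second take $g=(1+c)\sin\frac{\beta}{1+c}$ with $\chi_0/\sqrt8<\beta<\pi$.

Above the threshold, a singularity requires unbounded kinetic energy.

\begin{theorem}[Blow-up criterion]\label{thm:crit}
Let the data be of any size. If $T_{max}<\infty$, then
\[
\limsup_{t\uparrow T_{max}}\normb{u(t)}=\infty\qquad\text{and}\qquad T_{max}\le C(\nu_\rho,\nu_c,\chi)\normb{c_0}^2.
\]
\end{theorem}

\begin{theorem}[Arbitrarily large oxygen]\label{thm:large}
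\leavevmode
\begin{enumerate}
\item[(i)] For $L\ge1$ and $0\le\theta<c_*$ there is $\epsilon_0=\epsilon_0(L,\theta,\nu_\rho,\nu_c,\chi,k)>0$ with the following property. If $\normb{\rho_0}$, $\normb{c_0}$, $\normif{c_0}$, $\normb{u_0}$ are at most $L$ and
\[
\normif{\nabla\phi}\normb{\rho_0}\normb{(c_0-\theta)_+}\le\epsilon_0,
\]
then $T_{max}=\infty$.
\item[(ii)] In the prototypical case, fix any $c_0,u_0,\phi$ and any nonnegative $\bar\rho\in H^m$ which is positive on $\{c_0\ge c_*\}$. Then the solution with $\rho_0=\lambda\bar\rho$ is global for all $\lambda>0$ outside a compact subset of $(0,\infty)$.
\end{enumerate}
\end{theorem}

These results fall short of global regularity for all data in the prototypical case, which we neither prove nor disprove. The number $\pi\sqrt{8\nu_\rho\nu_c}$ is the exact limit of solvability of \eqref{ode}. We do not claim that blow-up occurs above it.

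The proofs rest on two estimates for the first two equations of \eqref{KSE}. Proposition \ref{prop:L1L2} bounds $\rho$ in $L^1_tL^2_x$ for every divergence-free flow. Weights depending on $c$ are a familiar tool for $L^q$ estimates with $q>1$ \cite{Tao,BK,CKL,Na}. We attach such a weight to the mass above a level $\mu$, which lets us work with an exponent close to $1/2$. The consumption term is then critical, large, and of no definite sign. We absorb it by summing exponentials of these masses over all levels.

Proposition \ref{prop:L2} bounds $\rho$ in $L^\infty_tL^2_x$ when $u\in L^\infty_tL^2_x$. The combination of an estimate for $\nabla\log(1+\rho)$ with Trudinger's inequality goes back to Winkler \cite{W18}; see also \cite{Hei}. Its rescaled form appears in \cite{AKL}, together with a splitting of $c$ into a free part and a consumed part. Here the drift is critical and need not vanish under rescaling, so we replace the Liouville theorem of \cite{AKL} by a quantitative iteration.

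\subsection*{Notation}
We write $a=\nu_\rho$ and $b=\nu_c$. Integrals without limits are taken over $\R^2$. The value of $C$ may vary between occurrences, while numbered constants stay fixed.

\section{Local well-posedness}\label{sec:lwp}
We prove Theorem \ref{thm:lwp} in two steps.

\medskip
\noindent\textbf{Step 1. Existence and uniqueness}

\noindent Extend $\chi$ and $k$ smoothly to $\R$. For $T\le1$, let $\mathcal B$ be the closed ball of radius $R_0$ in
\[
L^\infty(0,T;H^m\times H^{m+1})\cap L^2(0,T;H^{m+1}\times H^{m+2}).
\]
It is complete in the metric of $L^\infty(0,T;L^2\times H^1)$. Given $(\tilde\rho,\tilde c)\in\mathcal B$, solve the Euler equations with datum $u_0$ and force $\tilde\rho\nabla\phi\in L^2_tH^{m+1}$. For small $T$, the classical energy method \cite[Chapter 3]{MB} gives $u\in C([0,T];H^{m+1})$, bounded uniformly over $\mathcal B$. The map $\tilde\rho\mapsto u$ is Lipschitz in $L^\infty_tL^2$. Next solve
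\[
(\partial_t-a\Delta)\rho=-\nabla\cdot\big(\tilde\rho u+\chi(\tilde c)\tilde\rho\nabla\tilde c\big),\qquad(\partial_t-b\Delta)c=-u\cdot\nabla\tilde c-k(\tilde c)\tilde\rho
\]
with data $(\rho_0,c_0)$. The right-hand sides are bounded in $L^\infty_t(H^{m-1}\times H^m)$. They are also Lipschitz from $\mathcal B$ to $L^\infty_t(H^{-1}\times L^2)$. The energy estimate for the heat equation gains a factor $T^{1/2}$ in both bounds. Thus $(\tilde\rho,\tilde c)\mapsto(\rho,c)$ is a contraction of $\mathcal B$, for some $R_0$ and $T$ depending only on the norms of the data.

This yields a unique maximal solution in the class \eqref{class}. If $T_{max}<\infty$, then
\[
X=\norm{\rho}_{H^m}^2+\norm{c}_{H^{m+1}}^2+\norm{u}_{H^{m+1}}^2
\]
is unbounded. The pointwise bounds follow from the maximum principle and \eqref{coef}.

\medskip
\noindent\textbf{Step 2. Continuation}

\noindent Suppose that $T_{max}<\infty$ and $\rho\in L^\infty_tL^2\cap L^2_tH^1$. All time norms in this step are taken over $(0,T_{max})$. The vorticity $\omega=\nabla^\perp\cdot u$ and the energy satisfy
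\begin{equation}\label{fluid}
\partial_t\omega+u\cdot\nabla\omega=\nabla^\perp\rho\cdot\nabla\phi,\qquad\normb{u(t)}\le\normb{u_0}+\normif{\nabla\phi}\int_0^t\normb{\rho}\,ds.
\end{equation}
Hence $u\in L^\infty_tH^1$. For $2\le q<\infty$, Duhamel's formula gives
\[
\norm{\nabla c(t)}_{L^q}\le C+C\int_0^t\Big((t-s)^{-\frac34}\norm{u}_{L^4}\norm{\nabla c}_{L^q}+(t-s)^{-1+\frac1q}\normb{\rho}\Big)ds.
\]
By the singular Gr\"onwall lemma, $\nabla c$ and $V=u+\chi(c)\nabla c$ belong to $L^\infty_tL^q$. The same lemma, applied to
\[
\normif{\rho(t)}\le C+C\int_0^t(t-s)^{-\frac34}\norm{V}_{L^4}\normif{\rho}\,ds,
\]
shows that $\rho$ is bounded. Now $(\partial_t-b\Delta)c\in L^\infty_tL^8$. Therefore $\nabla c$ is bounded, and $\nabla^2c\in L^8_{t,x}$ by maximal regularity. In particular $\nabla\cdot V\in L^8_{t,x}$. Since
\[
\normif{\nabla\rho(t)}\le C+C\int_0^t\Big((t-s)^{-\frac34}\norm{V}_{L^4}\normif{\nabla\rho}+(t-s)^{-\frac58}\normif{\rho}\norm{\nabla\cdot V}_{L^8}\Big)ds
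\]
and $\frac58\cdot\frac87<1$, the gradient $\nabla\rho$ is bounded. By \eqref{fluid}, so are $\omega$ and $u$.

The product and composition estimates in $H^m$ now give $\norm{\rho V}_{H^m}+\norm{u\cdot\nabla c+k(c)\rho}_{H^m}\le CX^{1/2}$. Combining this with the commutator estimate for $u\cdot\nabla u$, and absorbing $\norm{\nabla\rho}_{H^m}$ and $\norm{\nabla c}_{H^{m+1}}$ into the dissipation, we get $X'\le C(1+\normif{\nabla u})X$. The Beale-Kato-Majda inequality \cite{MB}
\[
\normif{\nabla u}\le C(1+\normb{\omega}+\normif{\omega})\log(e+\norm{u}_{H^3})
\]
leads to $X'\le CX\log(e+X)$. So $X$ is bounded, a contradiction. $\Box$

\section{Global well-posedness}\label{sec:gwp}
Until the proofs of the theorems, we use only the first two equations of \eqref{KSE} and $\nabla\cdot u=0$. The solution has the regularity \eqref{class} on an interval $[0,T)$. We fix $L\ge1$ such that
\[
\normb{\rho_0},\ \normb{c_0},\ \normif{c_0}\le L,\qquad|\chi|,\ k\le L\ \text{ on }[0,\normif{c_0}].
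\]
Constants depend only on $a,b,L$ unless stated otherwise. Testing the second equation with $c$ gives
\begin{equation}\label{gradc}
2b\int_0^T\normb{\nabla c}^2dt\le L^2.
\end{equation}

Let $\Phi(w)=w-\log(1+w)$ and $G(w)=w^2/(1+w)^2$. For a level $\mu>0$, we write $w=\rho/\mu$, $f=\log(1+w)$, $G_\mu=G(w)$, and
\[
M_\mu=\mu\int\Phi(w),\qquad Y_\mu=\int|\nabla f|^2,\qquad A_\mu=\int G_\mu|\nabla c|^2.
\]
The quantity $M_\mu$ is a smooth version of the mass above the level $\mu$. From $\frac14\min\{w,w^2\}\le\Phi(w)\le\frac12w^2$ we obtain
\begin{equation}\label{elem}
\norm{(\rho-\mu)_+}_{L^1}\le4M_\mu,\qquad\mu\int G_\mu\le4M_\mu,\qquad M_\mu\le\frac{\normb{\rho}^2}{2\mu}.
\end{equation}

\begin{lemma}\label{lem:mass}
The function $\mu\mapsto M_\mu$ is nonincreasing. There is a constant $\bar M$ such that $M_\mu\le\bar M$ on $[0,T)$ for all $\mu\ge1$. Moreover,
\begin{gather}
\mu^{-1}M_\mu'\le-\frac a2Y_\mu+\frac{L^2}{2a}A_\mu,\label{Mdot}\\
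\frac\mu4\int G_\mu\le M_{\mu/2}-M_\mu,\label{gap}\\
\normb{\rho}^2\le C(Y)\,\mu^2\int G_\mu\qquad\text{whenever }Y_\mu\le Y.\label{TM}
\end{gather}
\end{lemma}

\begin{proof}
Since $\Phi''=(1+w)^{-2}$, we have $\mu^{-1}M_\mu'=-aY_\mu+\int\chi G_\mu^{1/2}\nabla f\cdot\nabla c$. This gives \eqref{Mdot}, which bounds $M_1$ by \eqref{gradc} and \eqref{elem}. Next,
\[
-\partial_\mu M_\mu=\int\Big(\log(1+w)-\frac w{1+w}\Big)\ge\frac12\int G_\mu.
\]
As $G_\mu$ decreases in $\mu$, this proves the monotonicity and \eqref{gap}.

For \eqref{TM} we use Trudinger's inequality in the form given in \cite{Oz}:
\[
\norm{f}_{L^q}\le C\sqrt q\,\normb{f}^{2/q}\normb{\nabla f}^{1-2/q}\qquad(2\le q<\infty),
\]
with $C$ independent of $q$. It implies
\[
\int w^2\le\int(e^{2f}-1-2f)=\sum_{q\ge2}\frac{2^q}{q!}\norm{f}_{L^q}^q\le C(Y)\normb{f}^2.
\]
Since $G_\mu=(1-e^{-f})^2$, we have $\min\{f,1\}^2\le CG_\mu$. The Sobolev inequality controls the rest of $f$:
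\[
\normb{(f-1)_+}^2\le C\norm{\nabla(f-1)_+}_{L^1}^2\le CY|\{f>1\}|\le CY\int G_\mu.\qedhere
\]
\end{proof}

Below the threshold, a correction of $M_\mu$ produces a dissipative term at a higher level. In the next two statements, constants may also depend on the function $g$ in \eqref{ode}, and on the margin by which that inequality holds. They do not depend on $u$ or $T$.

\begin{lemma}\label{lem:E}
Let $\normif{c_0}<c_*$. There are constants $R\ge2$, $C_1$, $C_2$ and functionals $E_\mu(t)$ such that $M_\mu\le E_\mu\le CM_\mu$, the difference $E_\mu-M_\mu$ is nonincreasing in $\mu$, and
\begin{equation}\label{Edot}
\mu^{-1}E_\mu'\le-\frac a2Y_\mu+C_1\big(A_\mu-R^{1/2}A_{R\mu}\big)+C_2M_\mu.
\end{equation}
\end{lemma}

\begin{proof}
Take $g$ as in \eqref{ode} with $\ell\ge\normif{c_0}$, normalized so that $g\le1$. Put $P=(a-b)g'-\chi g$. By compactness there are $\gamma\in(\frac12,1)$ and $\kappa>0$ with
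\begin{equation}\label{kappa}
\frac{\gamma P^2}{4ag}+bg''\le-\kappa\qquad\text{on }[0,\ell].
\end{equation}
For $R\ge2$ to be chosen, define
\[
H(\xi)=\min\{\xi^2,\xi^\gamma,R^\gamma\},\qquad\Psi(\xi)=\xi\int_0^\xi\frac{H(s)}{s^2}\,ds.
\]
Then $\Psi\in C^{1,1}$, $\xi\Psi'-\Psi=H$, $\xi\Psi''=H'\ge0$, and $0\le\Psi\le C\min\{\xi,\xi^2\}$. Set
\[
\xi=\frac{\rho}{\mu g(c)},\qquad F=\mu g(c)\Psi(\xi),\qquad E_\mu=M_\mu+\int F.
\]
We have $w\le\xi\le Cw$ and
\[
\partial_\rho F=\Psi'(\xi),\qquad\partial_cF=-\mu g'H(\xi),\qquad\partial_\mu F=-gH(\xi)\le0.
\]
This proves the first two assertions.

The transport terms in $\frac d{dt}\int F$ add up to $-\int u\cdot\nabla F=0$. Integrating the other terms by parts and using $\nabla\rho=\mu(g\nabla\xi+g'\xi\nabla c)$, we find
\begin{align*}
\frac1\mu\frac d{dt}\int F&=-\int\Big(ag\frac{H'}{\xi}|\nabla\xi|^2+PH'\nabla\xi\cdot\nabla c-bg''H|\nabla c|^2\Big)+\int g'Hk\rho\\
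&\le\int\Big(\frac{P^2}{4ag}\,\xi H'+bg''H\Big)|\nabla c|^2+C\int H\rho.
\end{align*}
From the definition of $H$,
\begin{gather*}
\xi H'\le\gamma H+2\xi^2\mathbf 1_{\{\xi<1\}}\le\gamma H+CG_\mu,\qquad H(\xi)\ge R^\gamma\min\{w/R,1\}^2\ge R^\gamma G_{R\mu},\\
H(\xi)\rho\le\mu w\min\{\xi,R^\gamma\}\le C(R)\,\mu\Phi(w).
\end{gather*}
Together with \eqref{kappa} and \eqref{Mdot}, these give
\[
\mu^{-1}E_\mu'\le-\frac a2Y_\mu+C_1A_\mu-\kappa R^\gamma A_{R\mu}+C(R)M_\mu,
\]
where $C_1$ does not depend on $R$. Since $\gamma>\frac12$, we can fix $R$ with $\kappa R^\gamma\ge C_1R^{1/2}$.
\end{proof}

We now sum over the levels to control the force acting on the fluid.

\begin{proposition}\label{prop:L1L2}
If $\normif{c_0}<c_*$, then $\int_0^t\normb{\rho}\,ds\le C(1+t)$ for all $t<T$.
\end{proposition}

\begin{proof}
Let $\mu_j=R^j$ for $j\ge0$, and write $E_j,M_j,Y_j,A_j$ for the quantities at the level $\mu_j$. For $\Lambda>0$ to be chosen, put
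\[
W_j=e^{\Lambda E_j},\qquad\mathcal F=\sum_{j\ge0}\mu_j^{-1/2}W_j.
\]
Then $1\le W_{j+1}\le W_j\le C(\Lambda)$, and so $0\le\mathcal F\le C(\Lambda)$. Locally uniformly in time we have $M_j=O(\mu_j^{-1})$ and $Y_j,A_j=O(\mu_j^{-2})$. We may therefore multiply \eqref{Edot} by $\mu_j^{1/2}W_j$, integrate in time and sum over $j$. The terms containing $A_j$ telescope, because $\mu_{j+1}^{1/2}W_{j+1}\le R^{1/2}\mu_j^{1/2}W_j$. The result is
\begin{equation}\label{Fineq}
\frac{\mathcal F(t)-\mathcal F(0)}\Lambda\le\int_0^t\big(C_1W_0A_0+\Sigma\big)ds,\qquad\Sigma=\sum_{j\ge0}\mu_j^{1/2}W_j\Big(C_2M_j-\frac a2Y_j\Big).
\end{equation}
We claim that, for a suitable $\Lambda$ and at every time,
\begin{equation}\label{claim}
\Sigma\le C-C^{-1}\normb{\rho}.
\end{equation}
Since $A_0\le\normb{\nabla c}^2$, the proposition follows from \eqref{Fineq}, \eqref{claim} and \eqref{gradc}.

Fix a time, let $Y_*=\max\{1,4C_2\bar M/a\}$, and let $J\ge0$ be the first index with $Y_J\le Y_*$. Then
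\begin{equation}\label{low}
C_2M_j-\frac a2Y_j\le-\frac a4\qquad\text{for }j<J.
\end{equation}
By \eqref{TM} and \eqref{elem},
\begin{equation}\label{top}
\normb{\rho}^2\le C\mu_J^2\int G_{\mu_J}\le C\mu_J.
\end{equation}
Using the last inequality in \eqref{elem} and $W_j\le W_J$, we can thus bound the tail of $\Sigma$ by
\begin{equation}\label{tail}
C_2\sum_{j\ge J}\mu_j^{1/2}W_jM_j\le C\mu_J^{-1/2}W_J\normb{\rho}^2\le C_3\,\mu_J^{1/2}W_J\,\frac{\mu_J}4\int G_{\mu_J}.
\end{equation}
Here $C_3$ is independent of $\Lambda$. We choose $\Lambda=8C_3R^{1/2}/a$.

If $J=0$, then both $\normb{\rho}$ and $\Sigma$ are bounded above, and \eqref{claim} holds. If $J\ge1$, then \eqref{gap}, Lemma \ref{lem:E} and the inequality $\Lambda x\le e^{\Lambda x}$ give
\[
W_J\,\frac{\mu_J}4\int G_{\mu_J}\le W_J(E_{J-1}-E_J)\le\frac{W_{J-1}}\Lambda.
\]
So \eqref{tail} is at most $\frac a8\mu_{J-1}^{1/2}W_{J-1}$. By \eqref{low}, it is absorbed by the term $j=J-1$, and $\Sigma\le-\frac a8\mu_{J-1}^{1/2}$. Now \eqref{top} gives \eqref{claim}.
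\end{proof}

Next we drop the condition on $\normif{c_0}$ and work towards Theorem \ref{thm:crit}. Let $S(t,s)$ be the evolution operator of $\mathcal L=\partial_t+u\cdot\nabla-b\Delta$. It preserves order and constants. We need two known facts about it.

The first is Nash's estimate (\cite{Nash}; see also the introduction of \cite{SSSZ}). For any divergence-free $u$,
\begin{equation}\label{nash}
\normif{S(t,s)h}\le C(b)\,(t-s)^{-1/q}\norm{h}_{L^q},\qquad q=1,2.
\end{equation}
For the second, and up to the end of Proposition \ref{prop:L2}, we assume
\begin{equation}\label{energy}
\sup_{t<T}\normb{u(t)}\le L.
\end{equation}
By the Poincar\'e inequality, the stream function of $u$ is then bounded in $BMO$ by $CL$. For such drifts, nonnegative solutions of $\mathcal Lh=0$ satisfy a scale-invariant Harnack inequality \cite[Theorem 1.1]{SSSZ}, which implies an interior H\"older estimate (see also \cite{FV}). To state the latter, for $I=[t_0-\tau,t_0]$ put
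\[
[h]_I=\sup\big\{|h(x,t)-h(x',t')|:\ t,t'\in I,\ |x-x'|\le\sqrt\tau\big\}.
\]
There is $\alpha=\alpha(b,L)>0$ such that, for $B\ge1$ and $s=t_0-B\tau\ge0$,
\begin{equation}\label{holder}
[S(\cdot,s)h]_I\le CB^{-\alpha}\normif{h}.
\end{equation}

The following lemma disposes of any part of $c$ whose local oscillation is small.

\begin{lemma}\label{lem:osc}
There are $K>0$ and $\eta_0\in(0,1)$ with the following property. Let $I=[t_0-\tau,t_0]\subset[0,T)$ and $0<\eta\le\eta_0$. Suppose that $c=h-v$ on $I$, where
\[
h\in H^1(I;L^2)\cap L^2(I;H^2),\qquad\mathcal Lh\in L^\infty,\qquad[h]_I\le\eta.
\]
Then there is a function $z$ with $|z|\le\eta$ such that, for every $\mu>0$ and almost everywhere in $I$,
\begin{equation}\label{weighted}
\frac d{dt}\Big(\frac{M_\mu}\mu+K\int z^2G_\mu\Big)+\frac a4Y_\mu\le C\eta\int G_\mu\Big(\frac1\tau+|\mathcal Lh|\Big)+C\normb{\nabla v}^2.
\end{equation}
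\end{lemma}

\begin{proof}
Let $\bar h(x)$ be the mollification of $h(\cdot,t_0)$ at the scale $\sqrt\tau$, and let $z=h-\bar h$. Then $|z|\le\eta$ and $|\nabla\bar h|\le C\eta\tau^{-1/2}$. With $G,G',G''$ evaluated at $w$, integration by parts gives
\begin{align*}
\frac d{dt}\int z^2G={}&-\int\big(z^2G''\nabla w+2zG'\nabla z\big)\cdot\big(a\nabla w-\chi w\nabla c\big)-2b\int zG'\nabla w\cdot\nabla h\\
&-2b\int G\nabla z\cdot\nabla h-2\int Gz\,u\cdot\nabla\bar h+2\int Gz\,\mathcal Lh\\
=:{}&\mathrm I_1+\mathrm I_2+\mathrm I_3+\mathrm I_4+\mathrm I_5.
\end{align*}
We have $\nabla w=(1+w)\nabla f$ and $w=(1+w)G^{1/2}$, as well as $0\le(1+w)G'\le2G^{1/2}$ and $(1+w)^2|G''|\le4$. Hence
\[
\mathrm I_1+\mathrm I_2\le C\eta Y_\mu+C\eta\int G\big(|\nabla h|^2+|\nabla\bar h|^2+|\nabla v|^2\big).
\]
Young's inequality gives $\mathrm I_3\le-b\int G|\nabla h|^2+b\int G|\nabla\bar h|^2$. Since $|\nabla G^{1/2}|\le|\nabla f|$, the Ladyzhenskaya inequality and \eqref{energy} yield
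\[
\mathrm I_4\le\frac{C\eta^2}{\sqrt\tau}\normb{u}\big\Vert G^{1/2}\big\Vert_{L^4}^2\le C\eta^2\Big(Y_\mu+\frac1\tau\int G\Big).
\]
Using $G\le1$, we arrive at
\[
\frac d{dt}\int z^2G+(b-C\eta)\int G|\nabla h|^2\le C\eta Y_\mu+C\eta\int G\Big(\frac1\tau+|\mathcal Lh|\Big)+C\normb{\nabla v}^2.
\]
Multiply this by $K=2L^2/(ab)$ and add \eqref{Mdot}, where $A_\mu\le2\int G|\nabla h|^2+2\normb{\nabla v}^2$. For small $\eta_0$ we obtain \eqref{weighted}.
\end{proof}

With this lemma we show that the mass above the level $\mu$ decays like a power of $\mu$.

\begin{lemma}\label{lem:decay}
There is $\sigma\in(0,1]$ such that
\[
M_\mu(t)\le C(\mu t_*)^{-\sigma}\qquad\text{for }0<t_*\le1,\quad t_*\le t<T,\quad\mu\ge1/t_*.
\]
\end{lemma}

\begin{proof}
It suffices to find $\delta\in(0,\frac12]$ such that, for $\mu\ge2$ and $1/\mu\le t_0<T$,
\begin{equation}\label{step}
M_\mu(t_0)\le(1-\delta)N,\qquad\text{where }N=\sup_{[t_0-1/\mu,\,t_0]}M_{\mu/2}\le\bar M.
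\end{equation}
Indeed, let $N_i$ be the supremum of $M_{2^i/t_*}(t)$ over $t\ge(1-2^{-i})t_*$. Then $N_0\le\bar M$, and \eqref{step} gives $N_i\le(1-\delta)N_{i-1}$. The lemma follows with $2^{-\sigma}=1-\delta$.

We shall choose $\eta$, then $B\ge2$, and finally $\delta\le1/B$. Put $\tau=\delta/\mu$, $I=[t_0-\tau,t_0]$ and $s=t_0-B\tau\ge t_0-1/\mu$. On $[s,t_0]$ define $v$ and $h$ by
\[
\mathcal Lv=k(c)(\rho-\mu)_+,\qquad v(s)=0,\qquad h=c+v.
\]
Then $\mathcal Lh=-k(c)\min\{\rho,\mu\}\in[-L\mu,0]$, and so $-LB\delta\le h-S(\cdot,s)c(s)\le0$. It follows that $0\le v\le h\le L$. By \eqref{holder},
\begin{equation}\label{osch}
[h]_I\le CB^{-\alpha}+LB\delta.
\end{equation}
Testing the equation of $v$ with $v$ and using \eqref{elem}, we also get
\[
b\int_s^{t_0}\normb{\nabla v}^2dt\le L^2\int_s^{t_0}\norm{(\rho-\mu)_+}_{L^1}dt\le CB\tau N.
\]

Let $D(t)=N-M_\mu(t)$. By \eqref{gap}, $\mu\int G_\mu\le4D$ on $I$. Suppose for the moment that $[h]_I\le\eta\le\eta_0$. We multiply \eqref{weighted} by $\mu$ and integrate over $[t,t_0]\subset I$. Since $|\mathcal Lh|\le L/\tau$, this gives
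\begin{equation}\label{back}
D(t)+\frac{a\mu}4\int_t^{t_0}Y_\mu\,dt'\le D(t_0)+C_4\eta\sup_ID+CB\delta N,
\end{equation}
with constants independent of $\eta,B,\delta$. Fix $\eta=\min\{\eta_0,1/(2C_4)\}$. Then fix $B$ so that the first term on the right of \eqref{osch} is at most $\eta/2$. For all small $\delta$ we now have $[h]_I\le\eta$, and \eqref{back} is valid.

Assume that \eqref{step} fails. Then $D(t_0)<\delta N$, and in particular $N>0$. From \eqref{back},
\[
\sup_ID+\mu\int_IY_\mu\,dt\le C_5\delta N,
\]
where $C_5$ is independent of $\delta$. As $\mu|I|=\delta$, there is $t_1\in I$ with $Y_\mu(t_1)\le C_5\bar M$. At that time \eqref{elem} and \eqref{TM} give $M_\mu\le C\mu\int G_\mu\le CD$. Therefore
\[
N=M_\mu(t_1)+D(t_1)\le C_6\delta N,
\]
with $C_6$ independent of $\delta$. Choosing $\delta<1/C_6$ gives a contradiction.
\end{proof}

This decay makes $c$ uniformly continuous, and an $L^2$ bound for $\rho$ follows.

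\begin{proposition}\label{prop:L2}
Under \eqref{energy},
\begin{equation}\label{L2}
\normb{\rho(t)}\le C\big(1+t^{-1/2}\big)\normb{\rho_0}\qquad\text{for }0<t<T.
\end{equation}
If $T<\infty$, then $\rho\in L^\infty(0,T;L^2)\cap L^2(0,T;H^1)$.
\end{proposition}

\begin{proof}
Fix $t_0\in(0,T)$. For $\epsilon\in(0,1)$ put
\[
t_*=\tfrac12\min\{t_0,1\},\qquad s=t_0-\epsilon t_*\ge t_*,\qquad\tau=\epsilon^2t_*,\qquad I=[t_0-\tau,t_0].
\]
For $s\le t'<t\le t_0$, we use $\rho\le\mu+(\rho-\mu)_+$ with $\mu=((t-t')t_*)^{-1/2}\ge1/t_*$. By \eqref{nash}, \eqref{elem} and Lemma \ref{lem:decay},
\[
\normif{S(t,t')\rho(t')}\le\mu+\frac{CM_\mu(t')}{t-t'}\le\frac C{t-t'}\Big(\frac{t-t'}{t_*}\Big)^{\sigma/2}.
\]
Duhamel's formula gives $\normif{c(t)-S(t,s)c(s)}\le C\epsilon^{\sigma/2}$. With \eqref{holder}, we obtain $[c]_I\le C(\epsilon^{\sigma/2}+\epsilon^\alpha)$. Given $\eta\le\eta_0$, we can therefore choose $\epsilon=\epsilon(\eta,a,b,L)$ so that $[c]_I\le\eta$.

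Apply Lemma \ref{lem:osc} with $h=c$ and $v=0$. Multiply the time-integrated form of \eqref{weighted} by $\mu^2$ and let $\mu\to\infty$. We have $\mu M_\mu\to\frac12\normb{\rho}^2$, $\mu^2G_\mu\uparrow\rho^2$ and $\mu^2Y_\mu\uparrow\normb{\nabla\rho}^2$. Hence $y=\int(\frac12+Kz^2)\rho^2$, which is comparable to $\normb{\rho}^2$, satisfies
\[
y'+\frac a4\normb{\nabla\rho}^2\le\frac C\tau y+C\eta\norm{\rho}_{L^3}^3\qquad\text{in }I.
\]
Write $\rho=\min\{\rho,1\}+\psi$. Then $\normb{\min\{\rho,1\}}^2$ and $\norm{\psi}_{L^1}$ are at most $4\bar M$. The Gagliardo-Nirenberg inequalities
\[
\norm{\psi}_{L^3}^3\le C\norm{\psi}_{L^1}\normb{\nabla\psi}^2,\qquad\normb{\psi}^4\le C\norm{\psi}_{L^1}^2\normb{\nabla\psi}^2
\]
show that $\norm{\rho}_{L^3}^3+y^2\le C(1+\normb{\nabla\rho}^2)$. After fixing $\eta$ small, we get
\[
y'+\frac a8\normb{\nabla\rho}^2+C^{-1}y^2\le C\tau^{-2}.
\]
Comparison with a large multiple of $(t-t_0+\tau)^{-1}$ gives $y\le C/\tau$ on the second half of $I$. Consequently
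\[
\normb{\rho(t_0)}^2+\int_{t_0-\tau/2}^{t_0}\normb{\nabla\rho}^2dt\le\frac C\tau\le\frac C{\min\{t_0,1\}}.
\]
If $T<\infty$, then $\tau$ is bounded below for $t_0\ge T/2$. Together with \eqref{class} on $[0,T/2]$, this proves the last assertion.

We have also proved \eqref{L2} without the factor $\normb{\rho_0}$. If $\rho_0=0$, then $\rho\equiv0$. Otherwise the pair $(\rho/\normb{\rho_0},c)$ solves the same two equations with $\normb{\rho_0}k$ in place of $k$. Applying the estimate to this pair, with $L^2$ in place of $L$, gives \eqref{L2}.
\end{proof}

We now return to the full system. Proposition \ref{prop:L2} and Theorem \ref{thm:lwp} show that
\begin{equation}\label{criterion}
T_{max}<\infty\quad\Longrightarrow\quad\limsup_{t\uparrow T_{max}}\normb{u(t)}=\infty.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:gwp}]
Let $\normif{c_0}<c_*$. Proposition \ref{prop:L1L2} and \eqref{fluid} give $\normb{u(t)}\le C(1+t)$, and $T_{max}=\infty$ by \eqref{criterion}. Now let $\normif{c_0}=c_*$. Since $\mathcal Lc\le0$ and $c$ vanishes at spatial infinity, the strong maximum principle gives $\normif{c(t)}<c_*$ for $t>0$. We restart from such a time.

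It remains to compute $c_*$ for $\chi\equiv1$. With $y=-g'/g$, condition \eqref{ode} reads
\[
y'>Q(y):=y^2+\frac{((a-b)y+1)^2}{8ab}.
\]
A solution on $[0,\ell]$ forces $\ell<\int_{\R}dy/Q(y)$. Conversely, for such $\ell$ the equation $y'=(1+\epsilon)Q(y)$ has a solution on $[0,\ell]$ when $\epsilon>0$ is small. The quadratic $Q$ has discriminant $-1/(2ab)$, so $c_*=\int_{\R}dy/Q(y)=\pi\sqrt{8ab}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:crit}]
The first assertion is \eqref{criterion}. Let $0\le\theta<c_*$ and $d=\normb{(c_0-\theta)_+}$. By \eqref{nash},
\[
c(t)\le S(t,0)c_0\le\theta+C(b)\,d\,t^{-1/2}.
\]
If the solution exists at a time when the right-hand side is at most $c_*$, it is global by Theorem \ref{thm:gwp}. Thus
\begin{equation}\label{time}
T_{max}<\infty\quad\Longrightarrow\quad T_{max}\le C(b,\theta,c_*)\,d^2.
\end{equation}
The second assertion is the case $\theta=0$.
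\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:large}]
(i) Suppose that $T_{max}<\infty$. By \eqref{time}, $T_{max}\le Cd^2$, where $d\le L$. As long as $\normb{u}\le L+1$, we may use \eqref{L2} in \eqref{fluid}. This gives
\[
\normb{u(t)}\le L+C\normif{\nabla\phi}\normb{\rho_0}(d^2+d)\le L+C\epsilon_0,
\]
with $C=C(L,\theta,a,b,\chi,k)$. If $C\epsilon_0\le\frac12$, then $\normb{u}\le L+1$ on $[0,T_{max})$ by continuity. This contradicts \eqref{criterion}.

(ii) Small $\lambda$ is covered by (i). For large $\lambda$, we show that the oxygen is consumed before a singularity can form. The set $\{c_0\ge c_*\}$ is compact and $\bar\rho$ is positive on it. So there is $s_1>0$ with $\normif{c_0e^{-s_1\bar\rho}}<c_*$. Put $\epsilon=1/\lambda\le1$, $s=\lambda t$ and $n=\epsilon\rho$. Then
\begin{gather*}
\partial_sn=\epsilon\nabla\cdot(a\nabla n-nu-n\nabla c),\qquad\partial_sc=\epsilon\nabla\cdot(b\nabla c-cu)-cn,\\
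\partial_su+\epsilon(u\cdot\nabla u+\nabla p)=n\nabla\phi.
\end{gather*}
Let $Z=\norm{n}_{H^4}^2+\norm{c}_{H^4}^2+\norm{u}_{H^4}^2$. As long as $\normif{n-\bar\rho}\le1$, both $n$ and $c$ are bounded. The product and commutator estimates then give
\begin{align*}
\frac d{ds}\norm{n}_{H^4}^2&\le C\epsilon\norm{\nabla c}_{H^4}^2+C\epsilon Z^2,\\
\frac d{ds}\big(\norm{c}_{H^4}^2+\norm{u}_{H^4}^2\big)+\epsilon b\norm{\nabla c}_{H^4}^2&\le CZ+C\epsilon Z^2.
\end{align*}
Here the constants depend on the fixed data but not on $\epsilon$. Adding a large multiple of the second line to the first, we obtain $\tilde Z'\le C\tilde Z+C\epsilon\tilde Z^2$ for a quantity $\tilde Z$ comparable to $Z$. For small $\epsilon$ it follows that $Z\le C(s_1)$ while $s\le s_1$. Since $H^4\subset W^{2,\infty}$, the equations give
\[
\normif{\partial_sn}+\normif{\partial_sc+cn}\le C(s_1)\epsilon.
\]
Hence the condition $\normif{n-\bar\rho}\le1$ persists for small $\epsilon$, and the solution exists beyond $s=s_1$ by \eqref{criterion}. At that time $c=c_0e^{-s_1\bar\rho}+O(\epsilon)$ in $L^\infty$. Thus $\normif{c}<c_*$ for large $\lambda$, and Theorem \ref{thm:gwp} applies.
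\end{proof}

\end{document}
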